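# Exact Asymptotics and Minimax Rates for Max-Sliced Wasserstein Distances in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ observations from a law $\mu$ on $\mathbb R^d$ whose projections have bounded $r$-th moments, with $d$ proportional to $n$. We assume no density, isotropy or independence of coordinates. For $r>4$, the max-sliced 2-Wasserstein distance between $\mu$ and its empirical measure is asymptotically equal to $\max_i\|X_i\|/\sqrt n$. When the norms concentrate at $\sqrt d$, this is $\sqrt{d/n}$ with constant one, whereas the known bound under such assumptions has order $(d/n)^{1/4}$. For every $p\ge1$, $r>\max(p,2)$ and $d/n\to\gamma\in(0,1]$, the minimax risk has order $\gamma^{\min(1/2,\,1/p-1/r)}$ for estimating the law or the distance, and $\gamma^{\min(1/2,\,1-p/r)}$ for estimating the powered functional. The main step shows that, apart from subexponentially many directions, every such law has the projections of a Gaussian mixture.

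## 1. Introduction

### 1.1. Motivation and statistical question

Sliced Wasserstein distances compare multivariate laws through their one-dimensional projections. They are meant for high-dimensional data, where the ordinary Wasserstein distance requires exponentially many observations.

When the directions are averaged, the worst case is already one-dimensional. Tran [21] proved that under projected $r$-th moments the minimax rate for the powered functional is $n^{-\min(1/2,\,1-p/r)}$, with a logarithmic correction at $r=2p$. For the distance itself the rate is $n^{-1/(2p)}$ for all $r>2p$ [16]. Further moments do not help, because a projected law can have a gap in its support, and sampling moves mass of order $n^{-1/2}$ across it.

Averaging dilutes any difference that is visible in only a few directions. The max-sliced distance [7] uses the best direction instead, and the choice of that direction has a statistical cost. The existing bounds suggest that the cost is to replace $1/n$ by $d/n$. For $p=2$, Bartl and Mendelson [2] obtain $(d/n)^{1/4}$ under moment assumptions, and they use log-concavity to get close to $\sqrt{d/n}$.

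This paper asks whether that picture is correct. How far from the truth can a projection of a high-dimensional sample be, if only projected moments are controlled?

### 1.2. Overview and main contributions

When $d$ is proportional to $n$, the slow rate caused by gaps disappears for every law with more than two bounded projected moments. Our results are the following.

- **A description of all projections.** Simultaneously in $\theta$, the projected sample is close in law to $\langle X,\theta\rangle+\|X\|Z/\sqrt n$ for some $Z$ with $\mathbb EZ^2\le1$. This holds for $r>2$ and fails for $r=2$ (Theorem 3.1 and Remark 3.5).
- **The exact error of the empirical measure.** For $r>4$, the max-sliced $\mathrm W_2$ error is asymptotically $\max_i\|X_i\|/\sqrt n$. If the norms concentrate, it coincides with the error of the sample mean (Theorem 3.2 and Corollary 3.3).
- **Minimax rates.** We determine the order of the minimax risk for the law, the distance and the powered functional. For $p>1$, the first two rates keep improving beyond $r=2p$. The third has no logarithm at $r=2p$ (Theorem 3.4).

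**Table 1.** The max-sliced $\mathrm W_2$ error of the empirical measure when $\mu$ is isotropic, $\max_i\|X_i\|\sim\sqrt d$ and $d/n\to\gamma$ is small.

| Reference | Assumption | Upper bound | Exact limit |
|---|---|---|---|
| Bartl and Mendelson [2] | Projected moments, $r>4$ | $C\gamma^{1/4}$ | ✗ |
| Bartl and Mendelson [2] | Log-concave | $C\sqrt\gamma\log^2(1/\gamma)$ | ✗ |
| Montanari and Zhou [18] | Standard Gaussian | $\sqrt\gamma$ | ✓ |
| **This work** | Projected moments, $r>4$ | $\sqrt\gamma$ | ✓ |

**Notation.** The Euclidean unit ball and sphere are $\mathbb B$ and $\mathbb S^{d-1}$. The law of $\langle X,\theta\rangle$ for $X\sim\mu$ is $\mu^\theta$. We put $\rho(x)=\|x\|/\sqrt n$. The number $[v]_\tau$ is the point of $[-\tau,\tau]$ closest to $v$, and $[\eta]_\tau$ is the image of a measure $\eta$ under this clipping map. We write $x_+=\max(x,0)$. Subscripts on $\lesssim$ and $\asymp$ list the parameters on which the constants depend.

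**Organization.** Section 2 gives the setting. Section 3 discusses earlier work and states the results. Sections 4 and 5 prove the upper and lower bounds.

## 2. Problem setting

### 2.1. Wasserstein and max-sliced Wasserstein distances

For laws on $\mathbb R$ with quantile functions $Q,Q'$, the $p$-Wasserstein distance is $\mathrm W_p=\|Q-Q'\|_{L^p(0,1)}$. For laws on $\mathbb R^d$, the max-sliced distance is
$$\mathrm{MSW}_p(\mu,\nu)=\sup_{\theta\in\mathbb S^{d-1}}\mathrm W_p(\mu^\theta,\nu^\theta).$$
Let $\Phi$ be the set of 1-Lipschitz functions $\phi:\mathbb R\to[-1,1]$. The bounded Lipschitz distance is $d_{\rm BL}(\eta,\eta')=\sup_{\phi\in\Phi}\int\phi\,d(\eta-\eta')$.

### 2.2. Estimation problems and risks

We observe independent i.i.d. samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_m\sim\nu$, where $n\le m$. Their empirical measures are $\widehat\mu_n$ and $\widehat\nu_m$. For a class $\mathcal C$ of laws, define
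$$\begin{aligned}
\mathcal R^{\rm law}(\mathcal C)&=\inf_{\widetilde\mu}\sup_{\mu\in\mathcal C}\mathbb E\,\mathrm{MSW}_p(\widetilde\mu,\mu),\\
\mathcal R^{\rm dist}(\mathcal C)&=\inf_{\widehat T}\sup_{\mu,\nu\in\mathcal C}\mathbb E\,|\widehat T-\mathrm{MSW}_p(\mu,\nu)|,\\
\mathcal R^{\rm pow}(\mathcal C)&=\inf_{\widehat T}\sup_{\mu,\nu\in\mathcal C}\mathbb E\,|\widehat T-\mathrm{MSW}_p^p(\mu,\nu)|.
\end{aligned}$$
The estimator $\widetilde\mu$ uses the first sample, and $\widehat T$ uses both.

### 2.3. Projected moment classes

The class used in [16, 21] averages projected moments over the sphere. Its max-sliced counterpart is
$$\overline{\mathcal K}_r(b)=\Big\{\mu:\ \sup_{\theta\in\mathbb S^{d-1}}\mathbb E_{X\sim\mu}|\langle X,\theta\rangle|^r\le b^r\Big\}.$$
If $r\ge2$ and $\mu\in\overline{\mathcal K}_r(1)$, then
$$\mathbb EXX^\top\preceq I,\qquad(\mathbb E\|X\|^r)^{1/r}\le\sqrt d,\qquad\mathbb E\sup_{v\in\mathbb B}\frac1n\sum_{i=1}^n|\langle X_i,v\rangle|\le1+2\sqrt{d/n}.\tag{2.1}$$
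The second bound is Minkowski's inequality in $L^{r/2}$. The third follows from symmetrization and contraction.

## 3. Related work and main results

### 3.1. Related work

Minimax theory for averaged sliced distances is developed in [16, 21], and for unsliced distances in fixed dimension in [15, 20]. Max-sliced rates under transport inequalities or log-concavity appear in [19, 20]. Boedihardjo [5] proved the dimension-free bound $CRn^{-1/(2p)}$ for laws supported in a ball of radius $R$.

The closest result under moment assumptions is that of Bartl and Mendelson [2]. For centered isotropic $\mu\in\overline{\mathcal K}_r(b)$ with $r>4$ and $n\gtrsim d$, they show that with high probability
$$\mathrm{MSW}_2(\widehat\mu_n,\mu)\lesssim_{r,b}\Big\|\frac1n\sum_iX_iX_i^\top-I\Big\|_{\rm op}^{1/2}+\Big(\frac dn\Big)^{1/4}.$$
They also show that the exponent $1/4$ cannot be improved in general under four moments, nor for the discrete cube at confidence $1-e^{-cd}$. Our improvement is compatible with both facts, since it concerns typical samples and higher moments.

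The question also belongs to projection pursuit. Diaconis and Freedman [8] studied typical projections. Bickel, Kur and Nadler [3] studied exceptional projections of Gaussian data. For standard Gaussian data, Montanari and Zhou [18] found the exact radius $\sqrt\gamma$ by means of Gordon's inequality [12]. Step 3 in the proof of Proposition 4.5 adapts that argument to several Gaussian blocks, as in [1].

Universality theorems [6, 14, 17] transfer Gaussian results to other data. They require projections to be asymptotically Gaussian, or conditionally Gaussian, in every admissible direction. On the full sphere this fails even for the discrete cube. Our main technical contribution, Proposition 4.4, derives a substitute for this hypothesis from moments alone. Its proof uses weak regularity and the energy decrement of Frieze and Kannan [11], together with the decomposition of a measure by a Gaussian channel [9, 10]. The polynomial approximation in the replacement step is taken from Montanari and Saeed [17].

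### 3.2. Main results

Let $\mathcal F_{n,\theta}(\mu)$ be the set of all laws of
$$\langle X,\theta\rangle+\frac{\|X\|}{\sqrt n}\,Z,\qquad X\sim\mu,\quad\mathbb EZ^2\le1,$$
where the real random variable $Z$ may depend on $X$ in any way.

**Theorem 3.1 (All projections of a sample).** *Let $r>2$ and $b,\Gamma>0$. As $n\to\infty$, uniformly over $d\le\Gamma n$ and $\mu\in\overline{\mathcal K}_r(b)$,*
$$\mathbb E\sup_{\theta\in\mathbb S^{d-1}}\ \inf_{\eta\in\mathcal F_{n,\theta}(\mu)}d_{\rm BL}(\widehat\mu_n^\theta,\eta)\longrightarrow0.$$

With more than four moments, we can also account for the few observations that weak convergence ignores. Put $M_n=\max_{i\le n}\|X_i\|/\sqrt n$.

**Theorem 3.2 (Exact error of the empirical measure).** *Let $r>4$ and $b,\Gamma,\varepsilon>0$. As $n\to\infty$, uniformly over $d\le\Gamma n$ and $\mu\in\overline{\mathcal K}_r(b)$,*
$$\mathbb P\Big(\big|\mathrm{MSW}_2(\widehat\mu_n,\mu)-M_n\big|>\varepsilon(1+M_n)\Big)\longrightarrow0.$$

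**Corollary 3.3.** *Consider a sequence of laws as in Theorem 3.2 for which $M_n^2-\operatorname{tr}\operatorname{Cov}(\mu)/n\to0$ in probability. For every $1\le p\le2$,*
$$\mathrm{MSW}_p(\widehat\mu_n,\mu)=\sqrt{\operatorname{tr}\operatorname{Cov}(\mu)/n}+o_{\mathbb P}(1).$$

For example, let $d/n\to\gamma>0$. The limit is $\sqrt\gamma$ for all centered laws in the class that are supported on the sphere of radius $\sqrt d$. By Rosenthal's inequality, it is also $\sqrt\gamma$ for independent standardized coordinates with bounded $r$-th moments.

**Theorem 3.4 (Minimax rates).** *Let $p\ge1$, $r>\max(p,2)$ and $b>0$. Suppose that $m\ge n\to\infty$ and $d/n\to\gamma\in(0,1]$. Over $\overline{\mathcal K}_r(b)$, both the lower and the upper limits of the risks satisfy*
$$\mathcal R^{\rm law},\ \mathcal R^{\rm dist}\ \asymp_{p,r}\ b\,\gamma^{\min(1/2,\ 1/p-1/r)},\qquad\mathcal R^{\rm pow}\ \asymp_{p,r}\ b^p\,\gamma^{\min(1/2,\ 1-p/r)}.$$

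For $p>1$ and $r>2p$, the first exponent is strictly larger than the one-dimensional exponent $1/(2p)$.

**Remark 3.5 (The moment order $r=2$).** Let $X$ be uniform on $\{\pm\sqrt d\,e_j\}$, and choose $\theta\in\{\pm d^{-1/2}\}^d$ with the signs of the sample mean. Then $\mu^\theta$ and $\widehat\mu_n^\theta$ are supported on $\{\pm1\}$, and their means differ by order $\sqrt\gamma$. Their $\mathrm W_2$ distance therefore has order $\gamma^{1/4}$. On the other hand, $\mathcal F_{n,\theta}(\mu)$ lies in the weakly closed $\mathrm W_2$ ball of radius $\sqrt{d/n}$ around $\mu^\theta$. Taking $\gamma$ small shows that Theorem 3.1 fails at $r=2$.

**Remark 3.6 (The plug-in estimator).** In the averaged problem the plug-in estimator is rate-optimal for $r\ne2p$ [21]. Here its worst-case risk diverges whenever $1/p<1/2+1/r$, and so for all $p\ge2$; see Section 5.2. Clipping the projections gives an optimal estimator.

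**Remark 3.7 (Scope).** We do not quantify the remainders. In dimension one the $\mathrm W_2$ error can have order $n^{-1/4}$ for a bounded law [4], so an additive remainder is necessary in Theorem 3.2. The transition between fixed and proportional dimension remains open.

## 4. Upper-bound analysis

By homogeneity we take $b=1$. Uniform statements are proved along an arbitrary sequence of dimensions $d\le\Gamma n$ and laws $\mu\in\overline{\mathcal K}_r(1)$, with $r>2$ fixed. In Sections 4.1 and 4.2 we also assume that $\|X\|\le R\sqrt n$ for a fixed $R$. This restriction is removed in Section 4.3.

### 4.1. Technical lemmas

The first lemma says that quadratic forms of $X$ are nearly determined by a coarse label. It is the only step in the proof of Theorem 3.1 that needs more than two moments.

**Lemma 4.1.** *Up to a $\mu$-null set, there is a Borel partition into $K=O(\log n)$ cells $\Omega_a$, of masses $q_a>0$, with the following properties. The oscillation of $\rho$ on each cell tends to zero uniformly. Moreover, put $\Sigma_a=\mathbb E[XX^\top\mid X\in\Omega_a]$ and $\Sigma(x)=\Sigma_a$ for $x\in\Omega_a$. Then there is a sequence $\kappa_n\to0$ such that every matrix $A$ satisfies*
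$$\mathbb E\big|X^\top AX-\operatorname{tr}(\Sigma(X)A)\big|\le\kappa_n\sqrt n\,\|A\|_F.\tag{4.1}$$

*Proof.* Let $X'$ be an independent copy of $X$, and put $k(x,x')=\langle x,x'\rangle^2/n$. Conditioning on $X'$ gives $\mathbb Ek(X,X')^{r/2}\le R^r$. Since $r>2$, for each $\varepsilon>0$ there is an $M$, independent of $n$, with $\mathbb E(k-k\wedge M)\le\varepsilon$.

Apply the weak regularity lemma [11] to the bounded kernel $k\wedge M$. It gives a partition whose size is bounded in terms of $M$ and $\varepsilon$, and a kernel $k_0$ that is constant on products of cells, such that
$$\big|\mathbb E[(k\wedge M-k_0)(X,X')\,s(X)s(X')]\big|\le\varepsilon\qquad\text{whenever }|s|\le1.$$
Refine the partition so that $\rho$ varies by at most $\varepsilon$ on each cell.

Let $s(x)$ be the sign of $x^\top Ax-\operatorname{tr}(\Sigma(x)A)$, and let $\bar s$ be $s$ minus its mean on each cell. The left side of (4.1) equals $\mathbb E[\bar s(X)X^\top AX]$, which is at most $\|A\|_F\,\|\mathbb E[\bar s(X)XX^\top]\|_F$. We have $|\bar s|\le2$, and $k_0$ integrates to zero against $\bar s\otimes\bar s$. Hence
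$$\|\mathbb E[\bar s(X)XX^\top]\|_F^2=n\,\mathbb E[k(X,X')\bar s(X)\bar s(X')]\le8\varepsilon n.$$
Now let $\varepsilon\to0$ slowly enough with $n$. ∎

We fix this partition. Since $\sum_aq_a\Sigma_a\preceq I$,
$$\|\Sigma_a\|_{\rm op}\le1/q_a,\qquad\mathbb E\|\Sigma(X)\|_{\rm op}\le K.\tag{4.2}$$

Next, let $\xi$ be independent of $X$, with a finitely supported law $\pi$ on $L\mathbb B$, where $L$ is fixed. Observe
$$y=t\xi+\sqrt t\,G,$$
with $G$ an independent standard Gaussian vector. The posterior is $\pi_y(d\xi)\propto e^{\langle y,\xi\rangle-t\|\xi\|^2/2}\pi(d\xi)$. Denote its mean by $\bar\xi(y)$ and its covariance by $\mathsf C(y)$. We use two standard facts about this channel [9, 10], in which $I$ denotes mutual information:
$$I(\xi;y)\le tL^2/2,\qquad\frac d{dt}\mathbb E\|\bar\xi(y)\|^2=\mathbb E\|\mathsf C(y)\|_F^2.\tag{4.3}$$
Let $\operatorname{osc}(x)$ be the oscillation of $\xi^\top\Sigma(x)\xi$ over the support of $\pi$.

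**Lemma 4.2 (Posterior projections are Gaussian).** *Suppose that $t\asymp n$, that $\mathbb E\|\mathsf C(y)\|_F^2=O(1/n)$, and that $\mathbb E\operatorname{osc}(X)\to0$. Then*
$$\int e^{\mathrm i\langle X,\xi\rangle}\pi_y(d\xi)-\exp\Big(\mathrm i\langle X,\bar\xi(y)\rangle-\tfrac12\operatorname{tr}(\Sigma(X)\mathsf C(y))\Big)\longrightarrow0\quad\text{in probability.}$$

*Proof.* Given $(X,y)$, let $\eta_n$ be the image of $\pi_y$ under $\xi\mapsto\langle X,\xi\rangle$. Let $\Lambda(u)=\log\int e^{uv}\eta_n(dv)$. Then
$$\Lambda'(0)=\langle X,\bar\xi(y)\rangle,\qquad\Lambda''(u)=X^\top\mathsf C(y+uX)X.$$
We show that $\Lambda''$ is asymptotically constant. Fix $u\in\mathbb R$.

*Step 1: tightness.* If $f$ is the density of $y$, then
$$e^{\Lambda(u)}=\frac{f(y+uX)}{f(y)}\exp\Big(\frac{u\langle X,y\rangle}t+\frac{u^2\|X\|^2}{2t}\Big).$$
The ratio has expectation one, and $\mathbb E\langle X,y\rangle^2/t^2\le L^2+R^2n/t$. Thus $\Lambda(u)$ is bounded above in probability. Convexity gives $\Lambda(u)\ge-\Lambda(-u)$, so $\Lambda(u)=O_{\mathbb P}(1)$.

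*Step 2: replacing the quadratic form by a trace.* For $\varepsilon>0$, let
$$E=\{(x,z):|x^\top\mathsf C(z)x-\operatorname{tr}(\Sigma(x)\mathsf C(z))|>\varepsilon\}.$$
Since $X$ and $y$ are independent, (4.1) gives $\mathbb P((X,y)\in E)\to0$. Given $(X,\xi)$, replacing $y$ by $y+uX$ shifts $G$ by a vector of length at most $|u|R\sqrt{n/t}$. Cauchy–Schwarz with the Gaussian likelihood ratio gives
$$\mathbb P((X,y+uX)\in E)\le e^{u^2R^2n/(2t)}\,\mathbb P((X,y)\in E)^{1/2}\to0.$$
Therefore $\Lambda''(u)=\operatorname{tr}(\Sigma(X)\mathsf C(y+uX))+o_{\mathbb P}(1)$.

*Step 3: the trace barely depends on $u$.* For every $z$,
$$\operatorname{tr}(\Sigma(X)\mathsf C(z))=\int\xi^\top\Sigma(X)\xi\,\pi_z(d\xi)-\bar\xi(z)^\top\Sigma(X)\bar\xi(z).\tag{4.4}$$
The integral varies with $z$ by at most $\operatorname{osc}(X)$. The difference $\bar\xi(y+uX)-\bar\xi(y)$ is the covariance under $\pi_y$ of $\xi$ and $e^{u\langle X,\xi\rangle-\Lambda(u)}$. Hence
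$$\|\bar\xi(y+uX)-\bar\xi(y)\|\le\|\mathsf C(y)\|_{\rm op}^{1/2}\,e^{\Lambda(2u)/2-\Lambda(u)}=O_{\mathbb P}(n^{-1/4}).$$
By (4.2), $\|\Sigma(X)\|_{\rm op}=O_{\mathbb P}(\log n)$. We conclude that
$$\Lambda''(u)=\operatorname{tr}(\Sigma(X)\mathsf C(y))+o_{\mathbb P}(1).\tag{4.5}$$

*Step 4: conclusion.* By Step 1, the random pair $(\eta_n,(\Lambda(j))_{j\in\mathbb Z})$ is tight. Along any subsequence on which it converges in law, use Skorokhod's representation to make the convergence almost sure. Exponential moments of each order then stay bounded, so $\Lambda,\Lambda',\Lambda''$ converge pointwise to those of the limiting law. By (4.5) at rational $u$, that law almost surely has a quadratic cumulant generating function. It is therefore Gaussian, possibly degenerate. Thus $\int e^{\mathrm iv}\eta_n(dv)-e^{\mathrm i\Lambda'(0)-\Lambda''(0)/2}\to0$ in probability, and (4.5) at $u=0$ finishes the proof. ∎

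We now pass from random directions to all directions. For a Borel function $w:\mathbb R^d\to\mathbb C$ with $|w|\le1$, put
$$D_w(\xi)=\mathbb E\Big[w(X)\Big(e^{\mathrm i\langle X,\xi\rangle}-e^{-\xi^\top\Sigma(X)\xi/2}\Big)\Big].$$

**Lemma 4.3 (Non-Gaussian directions are few).** *Fix $L,\varepsilon>0$ and put $\delta=\varepsilon/(7(1+L))$. Uniformly in $w$, the set $\{\xi\in L\mathbb B:|D_w(\xi)|>\varepsilon\}$ can be covered by $e^{o(n)}$ half-spaces $\{\xi:\langle u,\xi\rangle\ge\delta\}$ with $\|u\|=1$.*

*Proof.* Choose a $\delta$-net inside this set, of size $e^{O(n)}$. It suffices to cover the net by half-spaces $\{\langle u,\cdot\rangle\ge2\delta\}$.

Split the net into at most $4(L^2n+1)^K=e^{o(n)}$ pieces, on each of which the following hold:

- each number $q_a\,\xi^\top\Sigma_a\xi\in[0,L^2]$ varies by at most $1/n$;
- $\operatorname{Re}(\mathrm i^jD_w(\xi))>\varepsilon/2$ for one common $j\in\{0,1,2,3\}$.

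Fix $\beta>0$. We claim that for large $n$, every nonempty subset $S$ of a piece has a fraction at least $e^{-\beta n}$ of its points in one half-space $\{\langle u,\cdot\rangle\ge2\delta\}$. Greedy removal then covers each piece with $O(n)e^{\beta n}$ half-spaces. Since $\beta$ is arbitrary, the claim proves the lemma.

Suppose that the claim fails along a sequence of functions $w$ and sets $S$. Let $\pi$ be uniform on $S$. Then
$$\mathbb E\operatorname{osc}(X)\le K/n,\qquad\Big|\int D_w\,d\pi\Big|>\varepsilon/2.$$
Let $\beta_0>0$ be a small constant. By (4.3), some $t\in[\beta_0n,2\beta_0n]$ satisfies $\mathbb E\|\mathsf C(y)\|_F^2\le L^2/(\beta_0n)$. So Lemma 4.2 applies at this $t$.

Let $u(y)$ be a unit vector in the direction of $\bar\xi(y)$. Under the product of the marginal laws of $\xi$ and $y$, the event $E=\{\langle u(y),\xi\rangle\ge2\delta\}$ has probability at most $e^{-\beta n}$. Data processing for the indicator of $E$ gives, under the joint law,
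$$\mathbb P(E)\le\frac{I(\xi;y)+\log2}{\beta n}\le\frac{\beta_0L^2}{\beta}+o(1)\le\frac\delta L,$$
provided $\beta_0$ is small enough. Consequently $\mathbb E\|\bar\xi(y)\|=\mathbb E\langle u(y),\xi\rangle\le3\delta$.

Write $\pi$ as the average of its posteriors. Lemma 4.2, identity (4.4) and the independence of $X$ and $y$ give
$$\Big|\int D_w\,d\pi\Big|\le\mathbb E|\langle X,\bar\xi(y)\rangle|+\tfrac12\mathbb E\,\bar\xi(y)^\top\Sigma(X)\bar\xi(y)+o(1)\le3\delta(1+L/2)+o(1).$$
This is less than $\varepsilon/2$ for large $n$, a contradiction. ∎

### 4.2. Reduction to a Gaussian mixture

Put $\widetilde X=\Sigma(X)^{1/2}G$, where $G$ is standard Gaussian and independent of $X$.

**Proposition 4.4.** *Let $\theta_0\in\mathbb B$. There are a set $\mathcal N\subset3\mathbb B$ of size $e^{o(n)}$ and sets $T_c\subset2\mathbb B$, $c\in\mathcal N$, with the following properties.*

1. *Every $\theta\in\mathbb B$ can be written as $c+\xi$ with $c\in\mathcal N$, $\xi\in T_c$ and $\|\xi\|\le\|\theta-\theta_0\|$.*
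2. *For each fixed $k$ and each bounded continuous $F:\mathbb R^{k+2}\to\mathbb R$, uniformly over $c\in\mathcal N$ and $\xi^1,\dots,\xi^k\in T_c$,*
$$\mathbb EF\big(\rho(X),\langle X,c\rangle,(\langle X,\xi^j\rangle)_{j\le k}\big)-\mathbb EF\big(\rho(X),\langle X,c\rangle,(\langle\widetilde X,\xi^j\rangle)_{j\le k}\big)\to0.$$

*Proof.* Fix an integer $J$. Take $\delta$ from Lemma 4.3 with $L=2J^2$ and $\varepsilon=1/J$, and put $\delta'=\delta/J^2$. For $c\in\mathbb R^d$, apply that lemma to each of the finitely many functions
$$w(x)=e^{\mathrm i(s\rho(x)+s'\langle x,c\rangle)},\qquad s,s'\in J^{-1}\mathbb Z\cap[-J,J].$$
Let $\mathcal U(c)$ consist of the resulting unit normals and their negatives. Its size is $e^{o(n)}$, uniformly in $c$.

Given $\theta$, start from $c=\theta_0$. While some $u\in\mathcal U(c)$ satisfies $\langle u,\theta-c\rangle\ge\delta'$, replace $c$ by $c+\delta'u$. Each step lowers $\|\theta-c\|^2$ by at least $\delta'^2$, so there are at most $4/\delta'^2$ steps. The set $\mathcal N$ of possible final points therefore has size $e^{o(n)}$. Let $T_c$ be the set of residuals $\theta-c$ of the runs that end at $c$. This gives property 1.

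Suppose that $k\le J$, $\xi^j\in T_c$ and $|\omega_j|\le J$. The vector $\xi=\sum_j\omega_j\xi^j$ lies in $L\mathbb B$, and $\langle u,\xi\rangle<\delta$ for all $u\in\mathcal U(c)$. Hence $|D_w(\xi)|\le1/J$ for each $w$ above. In other words, the characteristic functions of the two random vectors in property 2 differ by at most $1/J$ at $(s,s',\omega)$.

Let $J\to\infty$ slowly enough that $|\mathcal N|$ remains $e^{o(n)}$. The random vectors have uniformly bounded second moments. Their laws are thus tight, and their characteristic functions are uniformly Lipschitz. Along any sequence of choices of $c$ and the $\xi^j$, their subsequential limits coincide. This proves property 2. ∎

### 4.3. A uniform transport inequality

The next result is a dual form of Theorem 3.1. The free center $\theta_0$ will be needed for Theorem 3.2.

**Proposition 4.5.** *Fix a bounded Lipschitz function $\phi:\mathbb R\to\mathbb R$, and put $\psi(s,v)=\sup_{z\in\mathbb R}\{\phi(v+sz)-z^2\}$. Uniformly over $d\le\Gamma n$, $\mu\in\overline{\mathcal K}_r(1)$ and $\theta_0\in\mathbb B$,*
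$$\mathbb E\Big(\sup_{\theta\in\mathbb B}\Big\{\frac1n\sum_{i=1}^n\phi(\langle X_i,\theta\rangle)-\mathbb E\psi(\rho(X),\langle X,\theta\rangle)-\|\theta-\theta_0\|^2\Big\}\Big)_+\longrightarrow0.$$

*Proof.* Only $|z|\le(2\|\phi\|_\infty)^{1/2}$ matters in the definition of $\psi$, so $\psi$ is bounded and Lipschitz. Replacing $X$ by $X\mathbf 1\{\rho(X)\le R\}$ preserves the class and changes the displayed expectation by at most $4\|\phi\|_\infty\Gamma/R^2$. We may therefore assume that $\|X\|\le R\sqrt n$.

**Step 1: reduction to one center.** With the notation of Proposition 4.4, define
$$\Psi_c(\xi)=\mathbb E\psi\big(\rho(X),\langle X,c\rangle+\langle\widetilde X,\xi\rangle\big)+\|\xi\|^2,$$
$$S_c=\sup_{\xi\in T_c}\Big\{\frac1n\sum_i\phi(\langle X_i,c\rangle+\langle X_i,\xi\rangle)-\Psi_c(\xi)\Big\}.$$
By that proposition with $k=1$, the supremum to be bounded is at most $\max_cS_c+o(1)$. Each $S_c$ has bounded differences $2\|\phi\|_\infty/n$, and $\log|\mathcal N|=o(n)$. McDiarmid's inequality gives $\mathbb E\max_c|S_c-\mathbb ES_c|\to0$. It remains to show that $\mathbb ES_c\le o(1)$, uniformly in $c$.

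**Step 2: replacement.** Let $(X_i,\widetilde X_i)$ be independent copies of $(X,\widetilde X)$, and put
$$\widetilde S_c=\sup_{\xi\in2\mathbb B}\Big\{\frac1n\sum_i\phi(\langle X_i,c\rangle+\langle\widetilde X_i,\xi\rangle)-\Psi_c(\xi)\Big\}.$$
Fix $\zeta\in(0,1)$ and a $\zeta$-net $T'\subset T_c$ of size at most $(5/\zeta)^d$. By (2.1), restricting $S_c$ to $T'$ costs $O(\zeta)$ in expectation. Next replace the maximum over $T'$ by $(\beta n)^{-1}\log\sum_{T'}e^{\beta n\{\cdots\}}$, for a fixed $\beta>0$. This changes it by at most $\Gamma\log(5/\zeta)/\beta$.

Exchange $\langle X_i,\xi\rangle$ for $\langle\widetilde X_i,\xi\rangle$, one index at a time. One exchange lowers the expected logarithm by
$$\mathbb E\log\int e^{\beta\phi(\langle X,c\rangle+\langle X,\xi\rangle)}\varpi(d\xi)-\mathbb E\log\int e^{\beta\phi(\langle X,c\rangle+\langle\widetilde X,\xi\rangle)}\varpi(d\xi),\tag{4.6}$$
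where $\varpi$ is a random probability measure on $T'$ that is independent of $(X,\widetilde X)$.

Both integrals lie in a fixed compact subset of $(0,\infty)$, on which the logarithm is a uniform limit of polynomials. The $k$-th power of either integral is the $\varpi^{\otimes k}$-average of a function covered by Proposition 4.4(2). Hence (4.6) tends to zero, uniformly in $c$ and $\varpi$. Sum the $n$ exchanges and divide by $\beta n$. Letting $n\to\infty$, then $\beta\to\infty$, then $\zeta\to0$, we obtain
$$\mathbb ES_c\le\mathbb E\widetilde S_c+o(1).$$

**Step 3: Gaussian comparison.** We use the following form of Gordon's theorem [12]. Let $(\mathsf A_{s,u})$ and $(\mathsf B_{s,u})$ be finite centered Gaussian arrays with $\mathbb E\mathsf A_{s,u}\mathsf A_{s',u'}\ge\mathbb E\mathsf B_{s,u}\mathsf B_{s',u'}$, with equality when $s=s'$. Then, for any constants $e_{s,u}$,
$$\mathbb E\max_s\min_u(\mathsf A_{s,u}+e_{s,u})\le\mathbb E\max_s\min_u(\mathsf B_{s,u}+e_{s,u}).$$
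By continuity and monotone convergence, this extends to the index sets used below.

Cells with $q_a<n^{-1/2}$ have total mass $o(1)$. We delete their contributions from the empirical sum and from the expectation in $\Psi_c$, at cost $o(1)$.

Condition on $X_1,\dots,X_n$. Let $n_a$ be the number of observations in $\Omega_a$, and split vectors $u,v$ indexed by the observations into blocks $u_a,v_a\in\mathbb R^{n_a}$. Put $\xi_a=\Sigma_a^{1/2}\xi$. The $a$-th block of $(\langle\widetilde X_i,\xi\rangle)_i$ is $\mathbf G_a\xi_a$, where the $\mathbf G_a$ are independent standard Gaussian matrices.

Let $\ell$ be the Lipschitz constant of $\phi$. Take $s=(\xi,v)$ with $\xi\in2\mathbb B$ and $v$ arbitrary, and let $u$ range over $\|u_a\|\le\ell\sqrt{n_a}$. With independent standard Gaussian $z_a\in\mathbb R$, $h_a\in\mathbb R^{n_a}$ and $g_a\in\mathbb R^d$, define
$$\begin{aligned}
\mathsf A_{s,u}&=\sum_a\big(\langle u_a,\mathbf G_a\xi_a\rangle+z_a\|u_a\|\|\xi_a\|\big),\\
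\mathsf B_{s,u}&=\sum_a\big(\|\xi_a\|\langle h_a,u_a\rangle+\|u_a\|\langle g_a,\xi_a\rangle\big),\\
e_{s,u}&=\sum_i\phi(\langle X_i,c\rangle+v_i)-\langle u,v\rangle-n\Psi_c(\xi).
\end{aligned}$$
The difference of the covariances is
$$\sum_a\big(\|u_a\|\|u_a'\|-\langle u_a,u_a'\rangle\big)\big(\|\xi_a\|\|\xi_a'\|-\langle\xi_a,\xi_a'\rangle\big).$$
It is nonnegative and vanishes when $\xi=\xi'$, so the comparison applies.

On the $\mathsf A$ side, choose $v_a=\mathbf G_a\xi_a$. Since $\|\xi_a\|\le2/\sqrt{q_a}$ and $\mathbb En_a=nq_a$, the expected value is at least $n\mathbb E\widetilde S_c-2\ell K\sqrt n$.

On the $\mathsf B$ side, put $\Delta_a=v_a-\|\xi_a\|h_a$. The minimum of the terms involving $u$ is
$$-\ell\sum_a\sqrt{n_a}\,\big(\|\Delta_a\|-\langle g_a,\xi_a\rangle\big)_+.$$
Let $\Delta_a'$ be the projection of $\Delta_a$ onto the ball of radius $|\langle g_a,\xi_a\rangle|$. Replacing $\Delta$ by $\Delta'$ changes $\sum_i\phi(\langle X_i,c\rangle+v_i)$ by at most $\ell\sum_a\sqrt{n_a}\|\Delta_a-\Delta_a'\|$. The negative term above absorbs this change.

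Put $\rho_a=\sup_{\Omega_a}\rho+1/\log n$, and use $\phi(x+\Delta_i')\le\psi(\rho_a,x)+\Delta_i'^2/\rho_a^2$. The value on the $\mathsf B$ side is then at most $\mathrm I+\mathrm{II}$, where
$$\mathrm I=\sup_{\xi\in2\mathbb B}\Big\{\sum_a\sum_{i:X_i\in\Omega_a}\psi(\rho_a,\langle X_i,c\rangle+\|\xi_a\|h_i)-n\big(\Psi_c(\xi)-\|\xi\|^2\big)\Big\},$$
$$\mathrm{II}=\sup_{\xi\in2\mathbb B}\Big\{\sum_a\langle\rho_a^{-1}\Sigma_a^{1/2}g_a,\xi\rangle^2-n\|\xi\|^2\Big\}.$$

**Step 4: the two remainders.** In $\mathrm I$, replacing $\rho(X)$ by $\rho_a$ inside $\Psi_c$ costs $o(n)$. What remains is a sum of at most $K$ centered empirical processes. The $a$-th is indexed by the single number $\|\xi_a\|\in[0,2/\sqrt{q_a}]$. By symmetrization and contraction, its expected supremum is $O(\sqrt n+q_a^{-1/2}\sqrt{nq_a})=O(\sqrt n)$. Thus $\mathbb E\,\mathrm I\le o(n)$.

For $\mathrm{II}$, let $\mathsf H$ be the Gram matrix of the vectors $\rho_a^{-1}\Sigma_a^{1/2}g_a$, so that $\mathrm{II}\le4(\|\mathsf H\|_{\rm op}-n)_+$. The matrix $\mathbb E\mathsf H$ is diagonal, with entries $\operatorname{tr}\Sigma_a/\rho_a^2\le n$. By (4.2), each entry of $\mathsf H$ has variance at most
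$$\frac{2\operatorname{tr}(\Sigma_a\Sigma_{a'})}{\rho_a^2\rho_{a'}^2}\le2n^{3/2}\log^2n.$$
Hence $\mathbb E\,\mathrm{II}\le4\,\mathbb E\|\mathsf H-\mathbb E\mathsf H\|_F=o(n)$. This proves $\mathbb E\widetilde S_c\le o(1)$. ∎

*Proof of Theorem 3.1.* The set $\mathcal F_{n,\theta}(\mu)$ is convex. The set $\Phi$ is convex, and compact for locally uniform convergence. Put $V=\langle X,\theta\rangle$ and
$$h(t)=\sup_{\mathbb EZ^2\le t}\mathbb E\phi(V+\rho(X)Z).$$
The minimax theorem gives
$$\inf_{\eta\in\mathcal F_{n,\theta}(\mu)}d_{\rm BL}(\widehat\mu_n^\theta,\eta)=\sup_{\phi\in\Phi}\Big\{\int\phi\,d\widehat\mu_n^\theta-h(1)\Big\}.$$
The function $h$ is concave and nondecreasing, with values in $[-1,1]$. It therefore has a supergradient $\lambda_0\in[0,2]$ at $1$, and every square-integrable $Z$ satisfies
$$h(1)\ge\lambda_0+\mathbb E[\phi(V+\rho(X)Z)-\lambda_0Z^2].$$
Round $\lambda_0$ up to a positive multiple $\lambda$ of $\varepsilon$, and optimize $Z$ pointwise:
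$$h(1)\ge\lambda+\mathbb E\sup_z\{\phi(V+\rho(X)z)-\lambda z^2\}-\varepsilon.$$

Here $\lambda$ ranges over a fixed finite set, and only $|z|\le\sqrt{2/\varepsilon}$ matters. Replace $\Phi$ by a finite subset that is $\varepsilon$-dense on a sufficiently long fixed interval. By (2.1) and Markov's inequality, this changes the expected supremum over $\theta$ by $O(\varepsilon)$. Finally, apply Proposition 4.5 with $\theta_0=0$ to the finitely many functions $\phi/\lambda$, and let $\varepsilon\to0$. ∎

### 4.4. The empirical measure in the regime $r>4$

For $0<\alpha\le1$, let
$$A_n(\alpha)=n^{-1/2}\sup\Big\{\Big\|\sum_iz_iX_i\Big\|:\ \|z\|\le1,\ |\operatorname{supp}z|\le\alpha n\Big\}.$$
We use the following result of Guédon, Litvak, Pajor and Tomczak-Jaegermann [13, Theorem 2.1]. Let $r>4$, $2<\sigma<r/2$ and $\mu\in\overline{\mathcal K}_r(1)$. There is $C=C(r,\sigma)$ such that, if $1\le k\le n$, $t>0$ and $\beta=C(n^{-1}+n^2t^{-r})<1/32$, then with probability at least $1-\sqrt\beta$,
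$$A_n(k/n)\le(1-4\sqrt\beta)^{-1}\Big(M_n+C\big(tM_n/\sqrt n\big)^{1/2}+C(k/n)^{1/2-\sigma/r}\Big).$$
Take $t=n^s$ with $2/r<s<1/2$. For each fixed $\alpha$, with probability tending to one,
$$A_n(\alpha)\le M_n+o(1)(1+M_n)+C\alpha^{1/2-\sigma/r}.\tag{4.7}$$

*Proof of the upper bound in Theorem 3.2.* We have $\mathrm{MSW}_2(\widehat\mu_n,\mu)\le A_n(1)+1$. So (4.7) gives the result when $M_n$ exceeds a large constant. By discretizing the remaining range of $M_n$, it suffices to show for fixed $\varrho\ge\varepsilon>0$ that
$$\mathbb P\big(M_n\le\varrho-\varepsilon,\ \mathrm{MSW}_2(\widehat\mu_n,\mu)>\varrho+\varepsilon\big)\to0.\tag{4.8}$$
We may assume that $\mathbb P(\rho(X)>\varrho)\le n^{-1/2}$, since otherwise the probability in (4.8) is at most $e^{-\sqrt n}$. By (4.7), there are constants $A,\alpha_0>0$ such that we may also restrict to the event
$$\mathcal E=\{A_n(1)\le A,\ A_n(\alpha_0)\le\varrho\}.$$

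**Step 1: deterministic centers.** For $\tau>0$ and $c\in\mathbb B$, put
$$H_\tau(c)=\sup_{\theta\in\mathbb S^{d-1}}\big\{\mathrm W_2^2([\widehat\mu_n^\theta]_\tau,[\mu^\theta]_\tau)-\varrho^2\|\theta-c\|^2\big\}.$$
For laws on $[-\tau,\tau]$, Kantorovich duality gives
$$\varrho^{-2}\mathrm W_2^2(\eta,\eta')=\sup_f\Big\{\int f\,d\eta-\int f^*d\eta'\Big\},\qquad f^*(v)=\sup_{|x|\le\tau}\{f(x)-(x-v)^2/\varrho^2\}.$$
Here $f$ ranges over the compact family of $4\tau/\varrho^2$-Lipschitz functions with $f(0)=0$. For $\phi(v)=f([v]_\tau)$ and $0\le s\le\varrho$, we have $\psi(s,v)\le f^*([v]_\tau)$. Proposition 4.5, applied to a finite net of potentials, therefore gives
$$\sup_{c\in\mathbb B}\mathbb EH_\tau(c)\le o(1).$$

**Step 2: centers built from few observations.** For $z\in\mathbb R^n$, let $c(z)=\varrho^{-2}n^{-1/2}\sum_iz_iX_i$. On $\mathcal E$, we have $\|c(z)\|\le\|z\|/\varrho$ whenever $|\operatorname{supp}z|\le\alpha_0n$.

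Fix $\zeta\in(0,1)$. Choose $\alpha=\alpha(\tau,\zeta)\le\alpha_0$ so small that
$$4\tau^2\alpha\le\zeta,\qquad\alpha\log\frac{3e}{\alpha\zeta}<\frac{\zeta^2}{8\tau^4}.$$
We claim that on $\mathcal E$, outside an event of vanishing probability,
$$H_\tau(c(z))\le(3+4\varrho^2)\zeta\qquad\text{whenever }\|z\|\le\varrho\text{ and }|\operatorname{supp}z|\le\alpha n.\tag{4.9}$$

For each support of size $\lfloor\alpha n\rfloor$, take a $\zeta\varrho$-net of these vectors. There are at most $(3e/(\alpha\zeta))^{\alpha n}$ net points in total. Fix one of them, and let $c$ be the projection of $c(z)$ onto $\mathbb B$.

Changing one observation in $\widehat\mu_n$ changes $H_\tau$ by at most $4\tau^2/n$ at every center. Replace the observations indexed by the support of $z$ with independent copies, keeping $c$ unchanged. This changes $H_\tau(c)$ by at most $\zeta$, and the new sample is independent of $c$. Step 1 and McDiarmid's inequality give, for large $n$,
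$$\mathbb P(H_\tau(c)>3\zeta)\le e^{-n\zeta^2/(8\tau^4)}.$$
A union bound now proves (4.9), because $H_\tau$ is $4\varrho^2$-Lipschitz on $\mathbb B$.

**Step 3: combining the bulk and the outliers.** Put $J=\lceil1/\zeta\rceil$ and $\tau_1=1/\zeta$. For $j\le J$, choose $\tau_{j+1}>\tau_j$ with $A^2/\tau_{j+1}^2\le\alpha(\tau_j,\zeta)$. We work on the part of $\mathcal E$ where (4.9) holds for $\tau_1,\dots,\tau_J$.

Fix $\theta\in\mathbb S^{d-1}$. Let $\widehat Q$ and $Q$ be the quantile functions of $\widehat\mu_n^\theta$ and $\mu^\theta$. Since $\|\widehat Q\|_{L^2}\le A$, some $j\le J$ satisfies
$$\int_0^1\widehat Q^2\,\mathbf 1\{\tau_j<|\widehat Q|\le\tau_{j+1}\}\le A^2\zeta.$$
Put $z_i=n^{-1/2}\langle X_i,\theta\rangle\mathbf 1\{|\langle X_i,\theta\rangle|>\tau_{j+1}\}$. This vector has at most $\alpha(\tau_j,\zeta)n$ nonzero entries. Moreover,
$$\langle\theta,c(z)\rangle=\|z\|^2/\varrho^2,\qquad\|c(z)\|\le\|z\|/\varrho.$$
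These relations imply $\|z\|\le\varrho$ and $\varrho^2\|\theta-c(z)\|^2\le\varrho^2-\|z\|^2$. By (4.9),
$$\|[\widehat Q]_{\tau_j}-[Q]_{\tau_j}\|_{L^2}^2\le\varrho^2-\|z\|^2+(3+4\varrho^2)\zeta.$$

The set $F=\{|\widehat Q|>\tau_j\}$ has measure at most $A^2\zeta^2$. Using $\|Q\|_{L^4}\le1$, we get
$$\|\widehat Q\mathbf 1_F\|_{L^2}^2\le\|z\|^2+A^2\zeta,\qquad\|Q\mathbf 1_F\|_{L^2}\le\sqrt{A\zeta},\qquad\|Q-[Q]_{\tau_j}\|_{L^2}\le\zeta.$$
Splitting the integral over $F$ and its complement gives
$$\|\widehat Q-[Q]_{\tau_j}\|_{L^2}^2\le\|[\widehat Q]_{\tau_j}-[Q]_{\tau_j}\|_{L^2}^2+\big(\|\widehat Q\mathbf 1_F\|_{L^2}+\|Q\mathbf 1_F\|_{L^2}\big)^2\le\varrho^2+O(\sqrt\zeta),$$
because the two terms $\|z\|^2$ cancel. The implied constant depends only on $A$ and $\varrho$. For small $\zeta$ we obtain $\|\widehat Q-Q\|_{L^2}\le\varrho+\varepsilon$ for every $\theta$, which proves (4.8). ∎

### 4.5. The minimax upper bounds

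*Proof of the upper bounds in Theorem 3.4.* Put
$$\tau=\gamma^{-1/r},\qquad a_1=\min(1/2,\,1/p-1/r),\qquad a_2=\min(1/2,\,1-p/r).$$
We estimate the distance by
$$\widehat T=\sup_{\theta\in\mathbb S^{d-1}}\mathrm W_p([\widehat\mu_n^\theta]_\tau,[\widehat\nu_m^\theta]_\tau),$$
and the powered functional by $\widehat T^p$. Implied constants in this proof depend only on $p$ and $r$.

For any two laws, $\mathrm W_p^p([\eta]_\tau,[\eta']_\tau)\le(2\tau)^pd_{\rm BL}(\eta,\eta')$. By Theorem 3.1, at a cost $o(1)$ in expectation we may replace every $[\widehat\mu_n^\theta]_\tau$ by the law of $[V]_\tau+\Delta$, where
$$V=\langle X,\theta\rangle,\qquad|\Delta|\le\min(2\tau,\ \sqrt{2\gamma}\,U|Z|),\qquad U=\rho(X)/\sqrt{2\gamma},\qquad\mathbb EZ^2\le1.$$
For large $n$, (2.1) gives $\mathbb EU^r\le1$, and hence $\mathbb P(U>\tau)\le\gamma$. Since $m\ge n$, the second sample has a representation $[V']_\tau+\Delta'$ with the same bounds.

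*The distance and the law.* The event $\{U>\tau\}$ contributes at most $(2\tau)^p\gamma$ to $\mathbb E|\Delta|^p$. If $p\ge2$, its complement contributes at most $2\gamma\tau^2(2\tau)^{p-2}$. If $p<2$, Hölder's inequality with $1/s=1/p-1/2$ gives
$$\|\Delta\mathbf 1\{U\le\tau\}\|_{L^p}\le\sqrt{2\gamma}\,\|U\wedge\tau\|_{L^s}\le\sqrt{2\gamma}\,\tau^{(1-r/s)_+}.$$
In both cases $\|\Delta\|_{L^p}\lesssim\gamma^{a_1}$. Also $\|V-[V]_\tau\|_{L^p}\le\tau^{1-r/p}=\gamma^{1/p-1/r}$. Therefore
$$\mathbb E\sup_\theta\mathrm W_p([\widehat\mu_n^\theta]_\tau,\mu^\theta)\lesssim\gamma^{a_1}+o(1).\tag{4.10}$$
The triangle inequality gives the bound on $\mathcal R^{\rm dist}$.

For $\mathcal R^{\rm law}$, enumerate a countable $\mathrm W_p$-dense subset of the class. Let $\widetilde\mu$ be its first element that minimizes $\mu'\mapsto\sup_\theta\mathrm W_p([\widehat\mu_n^\theta]_\tau,\mu'^\theta)$ to within $1/n$. Its risk is at most $1/n$ plus twice the left side of (4.10).

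*The powered functional.* Take any coupling of the two representations, and put $Y=[V]_\tau-[V']_\tau$. The variable $N=\max(U\wedge\tau,|Y|)$ satisfies $N\le2\tau$ and $\mathbb EN^r\lesssim1$. By Cauchy–Schwarz,
$$\mathbb E|\Delta||Y|^{p-1}\le(2\tau)^p\gamma+\sqrt{2\gamma}\,(\mathbb EN^{2p})^{1/2}\lesssim\gamma^{1-p/r}+\sqrt\gamma\,\tau^{(p-r/2)_+}\lesssim\gamma^{a_2}.$$
The same holds for $\Delta'$. Since $pa_1\ge a_2$,
$$\mathbb E\big||Y+\Delta-\Delta'|^p-|Y|^p\big|\lesssim\mathbb E\big[|Y|^{p-1}(|\Delta|+|\Delta'|)+|\Delta|^p+|\Delta'|^p\big]\lesssim\gamma^{a_2}.$$
By the gluing lemma, the coupling can be chosen optimal for either the perturbed or the unperturbed pair. The two optimal costs therefore differ by $O(\gamma^{a_2})$.

Finally, clipping preserves the monotone coupling. It thus changes $\mathrm W_p^p(\mu^\theta,\nu^\theta)$ by at most
$$\mathbb E|V-V'|^p\mathbf 1\{\max(|V|,|V'|)>\tau\}\lesssim\tau^{p-r}\le\gamma^{a_2}.$$
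All these bounds are uniform in $\theta$, which proves the bound on $\mathcal R^{\rm pow}$. ∎

## 5. Lower-bound analysis

### 5.1. The empirical measure

*Proof of the lower bound in Theorem 3.2.* Let $\theta$ point toward the longest observation. On the interval $F=(1-1/n,1)$, the empirical quantile function equals $\sqrt nM_n$. By Hölder's inequality, the population quantile function satisfies $\|Q\mathbf 1_F\|_{L^2}\le n^{1/r-1/2}$. Thus
$$\mathrm{MSW}_2(\widehat\mu_n,\mu)\ge M_n-n^{1/r-1/2}.\qquad∎$$

*Proof of Corollary 3.3.* For $1\le p\le2$,
$$\Big\|\frac1n\sum_iX_i-\mathbb EX\Big\|\le\mathrm{MSW}_p(\widehat\mu_n,\mu)\le\mathrm{MSW}_2(\widehat\mu_n,\mu).$$
The square of the left side has mean $\operatorname{tr}\operatorname{Cov}(\mu)/n$. Expanding it into diagonal and off-diagonal terms and using (2.1), we find that its variance is $O(d^2/n^3+d/n^2)=o(1)$. Theorem 3.2 gives the matching bound on the right side. ∎

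### 5.2. The minimax lower bounds

We test a single law against a mixture of laws with a hidden spike.

*Proof of the lower bounds in Theorem 3.4.* Let $\alpha\in(0,1]$, $h\in(0,1/4]$ and $v\in\{\pm d^{-1/2}\}^d$. Define
$$\mu_0=(1-\alpha)\delta_0+\alpha N(0,s^2I),\qquad\mu_v=(1-\alpha)\delta_0+\alpha N(0,s^2(I+hvv^\top)),$$
where $s=c_r\alpha^{-1/r}$. For a sufficiently small $c_r>0$, all these laws belong to $\overline{\mathcal K}_r(1)$. A Gaussian integral gives
$$\int\frac{d\mu_v}{d\mu_0}\frac{d\mu_{v'}}{d\mu_0}\,d\mu_0=1-\alpha+\alpha\big(1-h^2\langle v,v'\rangle^2\big)^{-1/2}\le e^{\alpha h^2\langle v,v'\rangle^2}.$$

Let $\mathsf P_0=\mu_0^{\otimes n}$, and let $\mathsf P_1$ be the uniform mixture of the laws $\mu_v^{\otimes n}$. For independent uniform $v$ and $v'$, the variable $\langle v,v'\rangle$ is sub-Gaussian with variance proxy $1/d$. If $n\alpha h^2\le d/4$, it follows that
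$$1+\chi^2(\mathsf P_1\|\mathsf P_0)\le\mathbb Ee^{d\langle v,v'\rangle^2/4}\le\sqrt2.$$
Hence $\operatorname{TV}(\mathsf P_0,\mathsf P_1)\le1/3$.

Keep $\nu$ fixed. Suppose that a functional takes one value at $\mu_0$ and a common second value at all the $\mu_v$. By Le Cam's argument, its minimax risk is at least one sixth of the difference. We make two choices of $\nu$.

- With $\nu=\delta_0$, the values of $\mathrm{MSW}_p^p$ are $\alpha s^p\mathbb E|g|^p$ and $\alpha s^p(1+h)^{p/2}\mathbb E|g|^p$, where $g\sim N(0,1)$. Thus $\mathcal R^{\rm pow}\gtrsim_{p,r}h\alpha^{1-p/r}$.
- With $\nu=\mu_0$, each $\mu_v^\theta$ is a dilation of $\mu_0^\theta$. The values of $\mathrm{MSW}_p$ are $0$ and $(\sqrt{1+h}-1)\,\alpha^{1/p}s\|g\|_{L^p}$. Thus $\mathcal R^{\rm dist}\gtrsim_{p,r}h\alpha^{1/p-1/r}$.

The second bound also holds for $\mathcal R^{\rm law}$. Indeed, $\mathrm{MSW}_p(\widetilde\mu,\mu_0)$ estimates $\mathrm{MSW}_p(\mu,\mu_0)$ with error at most $\mathrm{MSW}_p(\widetilde\mu,\mu)$.

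For large $n$, both $(\alpha,h)=(1,\sqrt\gamma/4)$ and $(\alpha,h)=(\gamma,1/4)$ satisfy $n\alpha h^2\le d/4$. Taking the larger of the resulting bounds completes the proof. ∎

To verify Remark 3.6, take $\mu=\mu_0$ with $\alpha=1/n$, and $\nu=\delta_0$. The true distance is at most one. The plug-in estimate is at least $n^{-1/p}\max_i\|X_i\|$, which has order $n^{1/2+1/r-1/p}$ with probability bounded away from zero.
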